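\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\def\CC{\mathbb{C}}
\def\h{\mathcal{H}}
\def\q{\mathcal{Q}}
\def\uj{\mathcal{U}_J}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Osa}{\mathcal{O}_{\mathrm{sa}}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\begin{document}

\title{On the optimal radius of cross sections for normal projections in Krein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $J$-unitary group of a Krein space acts by conjugation on the set $\q$ of $J$-normal projections. Cross sections for this action were known on balls whose radius tends to zero as the norm of the center grows. Here a real analytic cross section is constructed on every open ball of $\q$ of radius $1/\sqrt2$. The constant is optimal in every indefinite Krein space.

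The best uniform radius for continuous cross sections is then computed for each orbit: it is $1/\sqrt2$, $1$ or $\infty$. Finally, the distance between two different connected components of $\q$ is shown to be either $1/\sqrt2$ or $1$. In both results the value is read off from the signatures and cosignatures.
\end{abstract}

\section{Introduction}

Consider a Krein space $\h$, together with a fundamental symmetry $J$ and the Hilbert space norm that it defines, and write $T^\#=JT^*J$. A bounded projection is $J$-normal if it commutes with its $J$-adjoint. The ranges of these projections are the pseudo-regular subspaces of $\h$ \cite{MM}, which were classified up to $J$-unitary equivalence by A. Gheondea \cite{G}. The group $\uj=\{U\in L(\h): U^\#U=UU^\#=I\}$ acts on
\[
\q=\{\,Q\in L(\h)\,:\,Q^2=Q,\ QQ^\#=Q^\#Q\,\},
\]
and each $Q_0\in\q$ gives a map
\[
p_{Q_0}:\uj\to\uj\cdot Q_0,\qquad p_{Q_0}(U)=UQ_0U^\#.
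\]

E. Chiumiento, A. Maestripieri and F. Mart\'{\i}nez Per\'{\i}a \cite[Theorem 3.8]{CMM} constructed a continuous cross section of $p_{Q_0}$ on a ball $\{Q\in\q:\|Q-Q_0\|<r_{Q_0}\}$, where
\[
r_{Q_0}\le \frac1{1+2\|Q_0\|}.
\]
They deduced that the orbits are the connected components of $\q$ and that they are analytic submanifolds of $L(\h)$, with analytic sections on unspecified neighborhoods. Later work on $J$-normal projections has dealt with distinguished projections onto a given subspace \cite{GMM} and with unbounded projections \cite{CoMM}. The topology of the orbits of $J$-selfadjoint matrices is described in \cite{LWY}.

For $J$-selfadjoint projections, a classical formula found in Kato's book gives a section of radius $1$ at every point (Remark \ref{kato}). For $J$-normal projections, no radius independent of $Q_0$ seems to have been known, nor even whether different components are always at positive distance. A similar question for algebraic elements of Banach algebras was raised by E. Makai and J. Zem\'anek \cite{MZ}. The difficulty is that the construction in \cite{CMM}, like the general one for systems of projections \cite{CPR}, needs $QQ^\#$ to be close to $Q_0Q_0^\#$, while the map $Q\mapsto QQ^\#$ need not be uniformly continuous (Remark \ref{nonunif}).

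The main result of this paper removes the dependence on $Q_0$, with the best possible constant. If $Q,Q_0\in\q$ and
\[
\|Q-Q_0\|<\frac1{\sqrt2},
\]
then $Q=UQ_0U^\#$ for a $J$-unitary $U$ which is a real analytic function of the pair $(Q_0,Q)$. Unless $J=\pm I$, there are inequivalent projections at distance exactly $1/\sqrt2$ (Theorem \ref{main}).

The idea is to realize the quadratic expression $QQ^\#$ as the defect projection of an isometry of a larger Krein space, in such a way that the isometry is an \emph{affine} function of $Q$. Two known tools are involved. The first is that the unilateral shift is a sum of three unitaries, an instance of the results on means of unitaries in \cite{KP,HKP}; a version compatible with a symmetry is needed here. The second is Kato's transformation function for a curve of projections \cite[Ch. II, \S4.2]{K}.

Two finer questions are then answered completely. If the balls are taken inside a single orbit, the largest radius for which continuous sections exist at all centers is $1/\sqrt2$, $1$ or $\infty$, and the orbits of each kind are listed (Theorem \ref{radius}). In particular, the orbits with a global continuous section are determined. Also, the distance between any two components of $\q$ is computed (Theorem \ref{distance}).

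The paper is organized as follows. Section 2 fixes the notation and attaches five bundles to $\q$. The analytic section is built in Section 3. Section 4 compares two projections at distance less than one. This comparison is applied to the radius of an orbit in Section 5, and to the distance between components in Section 6.

\section{Preliminaries}

All Hilbert spaces are complex and separable, so dimensions belong to $\{0,1,\dots,\infty\}$. A projection is a bounded idempotent, $R(T)$ and $N(T)$ are the range and nullspace of $T$, and continuity always refers to the operator norm. The indefinite inner product of $\h$ is $[x,y]=\langle Jx,y\rangle$. Set
\[
J_\pm=\tfrac12(I\pm J),\qquad \h_\pm=R(J_\pm),\qquad n_\pm=\dim\h_\pm .
\]
The words selfadjoint, unitary and orthogonal, without the prefix $J$, refer to $\langle\ ,\ \rangle$, and so does the symbol $\ominus$. Basic facts on Krein spaces can be found in \cite{Bog}.

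\begin{rem}\label{kato}
The following facts are taken from \cite[Ch. I, \S4.6]{K}. Let $A_0,A$ be projections with $\|A-A_0\|<1$. Then
\[
\big(AA_0+(I-A)(I-A_0)\big)\big(I-(A-A_0)^2\big)^{-1/2}
\]
conjugates $A_0$ into $A$. Its two factors commute, and its inverse is obtained by interchanging $A$ and $A_0$. Hence it is unitary (resp. $J$-unitary) if both projections are selfadjoint (resp. $J$-selfadjoint). Moreover, $A$ maps $R(A_0)$ bijectively onto $R(A)$, $I-A$ maps $N(A_0)$ bijectively onto $N(A)$, and $\h=R(A_0)\dotplus N(A)$.
\end{rem}

\subsection{The indices of a $J$-normal projection}

As in \cite{MM,CMM}, to each $Q\in\q$ one associates
\[
E=QQ^\#,\qquad P=Q(I-Q^\#),\qquad F=(I-Q)(I-Q^\#).
\]
Subscripts and primes on $Q$ are passed on to these operators. The projections $E,F,P,P^\#$ annihilate each other, $Q=E+P$ and $I-Q=F+P^\#$. Thus $\h$ is the $J$-orthogonal sum of the Krein spaces $R(E)$, $R(F)$ and $R(P+P^\#)$. The subspaces $\cP(Q):=R(P)$ and $R(P^\#)$ are $J$-neutral, and $P^\#J=JP^*$ maps the first bijectively onto the second.

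The compression of $J$ to $R(E)$ is invertible. Its positive and negative spectral subspaces $\cE_+(Q)$ and $\cE_-(Q)$ form a fundamental decomposition of $R(E)$. The subspaces $\cF_\pm(Q)$ of $R(F)$ are defined in the same way. The \emph{indices} of $Q$ are
\[
e_\pm=\dim\cE_\pm(Q),\qquad f_\pm=\dim\cF_\pm(Q),\qquad k=\dim\cP(Q).
\]
They are the signatures, the cosignatures and the isotropic signature of $R(Q)$ in the sense of \cite{G}. The Krein space $R(P+P^\#)$ has dimension $2k$ and contains a neutral subspace of dimension $k$, so both of its signatures equal $k$. Therefore
\begin{equation}\label{dim}
e_\pm+f_\pm+k=n_\pm .
\end{equation}

\begin{prop}[{\cite[Proposition 3.10]{CMM}}]
Two elements of $\q$ lie in the same orbit if and only if they have the same indices. The orbits are the connected components of $\q$.
\end{prop}

\begin{rem}\label{sym}
Replacing $J$ by $-J$ does not alter $\q$ or $\uj$, and it interchanges the signs of the indices. Replacing $Q$ by $I-Q$ interchanges $e_\pm$ with $f_\pm$. These operations fix $k$ and permute $e_+,e_-,f_+,f_-$ transitively.
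\end{rem}

\begin{rem}\label{models}
Let $\CC^{1,1}$ be $\CC^2$ with the symmetry $\diag(1,-1)$, and put
\[
D_+=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
D_-=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad
Z=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]
The nonzero indices of $D_\pm$ are $e_\pm=f_\mp=1$. Since $Z^\#=I-Z$, the only nonzero index of $Z$ is $k=1$. Also $(D_\pm-Z)^2=\frac12I$, so that $\|D_\pm-Z\|=1/\sqrt2$.

Any five indices are realized by an orthogonal sum of copies of $Z$ and of one-dimensional blocks. If they satisfy \eqref{dim}, the underlying space can be identified with $\h$ by a unitary which intertwines the symmetries. Hence, for every orbit $\cO$, the set $\Osa$ of its selfadjoint elements is not empty. Recall that the distance between two selfadjoint projections is at most $1$.
\end{rem}

A \emph{link} from a projection $A_0$ to a projection $A$ is a pair of operators $(W,W')$ such that
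\[
W=AWA_0,\qquad W'=A_0W'A,\qquad W'W=A_0,\qquad WW'=A.
\]
Following \cite{CMM}, $J$-unitaries will be assembled from their pieces.

\begin{lem}\label{glue}
Let $Q_0,Q\in\q$, and let $(W_E,W_E^\#)$, $(W_F,W_F^\#)$ and $(W_P,W_P')$ be links from $E_0$, $F_0$ and $P_0$ to $E$, $F$ and $P$, respectively. Then
\[
U=W_E+W_F+W_P+(W_P')^\#
\]
is $J$-unitary and $UQ_0U^\#=Q$.
\end{lem}

\begin{proof}
The pair $((W_P')^\#,W_P^\#)$ is a link from $P_0^\#$ to $P^\#$. Adding the four links, one finds that $U$ is invertible, with inverse $W_E^\#+W_F^\#+W_P'+W_P^\#=U^\#$. Finally, $UQ_0=W_E+W_P=QU$.
\end{proof}

\subsection{Bundles of subspaces}

A \emph{bundle} $\cL$ over a metric space $X$ is a family of closed subspaces $\cL(x)$ of a Hilbert space whose orthogonal projections $O(x)$ depend continuously on $x$. It is locally trivial by Remark \ref{kato}. A morphism is a family of bounded operators $\phi(x):\cL(x)\to\cM(x)$ such that $\phi(x)O(x)$ is continuous. A fixed subspace is regarded as a constant bundle, and a bundle is \emph{trivial} if it is isomorphic to a constant one. The following standard facts will be used.
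\begin{enumerate}
\item[(B1)] The ranges of a continuous family of projections $A$ form a bundle, since $O=A(A+A^*-I)^{-1}$. If a morphism $\phi$ is bounded below on each fibre, then its ranges form a bundle and $\phi$ is an isomorphism onto it, since $(\phi^*\phi)^{-1}\phi^*$ is continuous.
\item[(B2)] The restrictions of a bundle over $X\times[0,1]$ to the two ends are isomorphic \cite{D}.
\item[(B3)] A bundle with infinite dimensional fibres is trivial. This follows from Kuiper's theorem that the unitary group of $\ell^2$ is contractible \cite{Ku}, see also \cite{D}.
\end{enumerate}
If $O$ is the orthogonal projection onto $R(E)$, then $\cE_+(Q)$ is the positive spectral subspace of the invertible operator $OJO-(I-O)$, which is a continuous function of $Q$. Arguing in the same way with the other subspaces, one sees that $\cE_\pm$, $\cF_\pm$ and $\cP$ are bundles over $\q$. They will be called \emph{the five bundles}.

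\section{An analytic cross section of radius $1/\sqrt2$}

\subsection{The case of two commuting projections}

The next lemma uses the familiar way of writing a positive contraction as a mean of two unitaries, cf. \cite{KP,HKP}. A second summand is added so that a symmetry interchanges the two unitaries.

\begin{lem}\label{three}
There exist a Hilbert space $\cK$, a symmetry $j$ and unitaries $u_1,u_2$ on $\cK$, and a unit vector $\xi\in\cK$, such that $u_2=ju_1j$, $j\xi=\xi$, and
\[
v=u_1+u_2-I
\]
is an isometry with range $\{\xi\}^\perp$.
\end{lem}

\begin{proof}
Let $\tau$ be the unilateral shift on $\ell^2$. Both $I+\tau$ and $I+\tau^*$ are injective, so the polar decomposition reads $I+\tau=2wc$ with $w$ unitary and $0\le c\le I$. Put $b=(I-c^2)^{1/2}$ and $z=c+ib$. Then $z$ is unitary and $I+z^2=2zc$. On $\cK=\ell^2\oplus\ell^2$ define
\[
j=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad
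u_1=\begin{pmatrix}w&0\\0&z\end{pmatrix}\begin{pmatrix}c&b\\-b&c\end{pmatrix},\qquad u_2=ju_1j.
\]
These operators are unitary, and $u_1+u_2=\diag(2wc,2zc)=I+\diag(\tau,z^2)$. Take $\xi=(\xi_0,0)$, where $\xi_0$ is a unit vector in $N(\tau^*)$.
\end{proof}

Let $\Omega$ be the open set of all $(A_0,B_0,A_1,B_1)\in L(\h)^4$ such that
\[
\delta:=\big(\|A_1-A_0\|^2+\|B_1-B_0\|^2\big)^{1/2}<1 .
\]

\begin{prop}\label{links}
There are holomorphic maps $W,W':\Omega\to L(\h)$ with the following properties. Whenever $A_i$ and $B_i$ are commuting projections for $i=0,1$,
\begin{enumerate}
\item[i)] $(W,W')$ is a link from $A_0B_0$ to $A_1B_1$;
\item[ii)] if $B_i=A_i^\#$ for $i=0,1$, then $W'=W^\#$;
\item[iii)] if $\delta=0$, then $W=W'=A_0B_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Take any point of $\Omega$. For $t\in[0,1]$ put $A_t=(1-t)A_0+tA_1$ and $B_t=(1-t)B_0+tB_1$. With the notation of Lemma \ref{three}, define on $\h\otimes\cK$
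\begin{align*}
T_t&=I+A_t\otimes(u_1-I)+B_t\otimes(u_2-I),\\
S_t&=I+A_t\otimes(u_1^*-I)+B_t\otimes(u_2^*-I).
\end{align*}
Since $u_1$ and $u_2$ are unitary,
\[
\sum_{l=1}^2(u_l-I)^*(u_l-I)=\sum_{l=1}^2(u_l-I)(u_l-I)^*=2I-v-v^*\le4I .
\]
By the Cauchy--Schwarz inequality, for $h\in\h\otimes\cK$,
\[
\|(T_1-T_0)h\|\le\delta\Big(\sum_{l=1}^2\|(I\otimes(u_l-I))h\|^2\Big)^{1/2}\le2\delta\|h\|.
\]
Likewise, $\|S_1-S_0\|\le2\delta$. Hence
\[
G_t=I-t(1-t)(S_1-S_0)(T_1-T_0)
\]
satisfies $\|G_t-I\|\le\delta^2<1$, and it is invertible. Set
\[
\Pi_t=I-T_tG_t^{-1}S_t,\qquad K_t=\dot\Pi_t\Pi_t-\Pi_t\dot\Pi_t,
\]
and let $\Gamma_t$ be the solution of $\dot\Gamma_t=K_t\Gamma_t$, $\Gamma_0=I$, which is a curve of invertible operators. Let $\iota:\h\to\h\otimes\cK$ be the isometry $\iota x=x\otimes\xi$, and define
\[
W=\iota^*\,\Gamma_1\Pi_0\,\iota,\qquad W'=\iota^*\,\Pi_0\Gamma_1^{-1}\,\iota .
\]

The curves $T,S,G$ are polynomial functions on $\Omega$ with values in the Banach algebra $C^1([0,1],L(\h\otimes\cK))$. So $\Pi$ is holomorphic with values in this algebra, and $K$ is holomorphic with values in $C([0,1],L(\h\otimes\cK))$. In the expansion
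\[
\Gamma_1=I+\sum_{n\ge1}\int_{1\ge t_1\ge\dots\ge t_n\ge0}K_{t_1}\cdots K_{t_n}\,dt_1\cdots dt_n
\]
the $n$-th term is a homogeneous polynomial in $K$ bounded by $\|K\|_\infty^n/n!$. It follows that $W$ and $W'$ are holomorphic.

Suppose now that $A_i,B_i$ are commuting projections for $i=0,1$. Then
\[
T_i=A_iB_i\otimes v+A_i(I-B_i)\otimes u_1+(I-A_i)B_i\otimes u_2+(I-A_i)(I-B_i)\otimes I,
\]
and $S_i$ is given by the same formula with $v^*,u_1^*,u_2^*$ in place of $v,u_1,u_2$. Therefore
\begin{equation}\label{ends}
S_iT_i=I,\qquad \Pi_i=I-T_iS_i=A_iB_i\otimes(I-vv^*)=\iota A_iB_i\iota^*\qquad(i=0,1).
\end{equation}
Since $S_t$ and $T_t$ are affine in $t$,
\[
S_tT_t=(1-t)S_0T_0+tS_1T_1-t(1-t)(S_1-S_0)(T_1-T_0)=G_t .
\]
Thus every $\Pi_t$ is a projection, and Kato's argument \cite[Ch. II, \S4.2]{K} applies. Namely, differentiating $\Pi^2=\Pi$ gives $\dot\Pi\Pi+\Pi\dot\Pi=\dot\Pi$ and $\Pi\dot\Pi\Pi=0$. Then $K\Pi-\Pi K=\dot\Pi$, so $\Gamma_t^{-1}\Pi_t\Gamma_t$ is constant. Consequently, $(\Gamma_1\Pi_0,\Pi_0\Gamma_1^{-1})$ is a link from $\Pi_0$ to $\Pi_1$. By \eqref{ends}, this link and the two projections lie in the algebra $\iota L(\h)\iota^*$, on which $Y\mapsto\iota^*Y\iota$ is multiplicative. This proves i).

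To prove ii), give $\h\otimes\cK$ the fundamental symmetry $J\otimes j$. From $B_t=A_t^\#$ and $ju_1^*j=u_2^*$ one gets $S_t=T_t^\#$. It follows in turn that $G_t^\#=G_t$, $\Pi_t^\#=\Pi_t$ and $K_t^\#=-K_t$. Hence $\Gamma_t^\#\Gamma_t$ is constant, that is, $\Gamma_1^\#=\Gamma_1^{-1}$. Since $(J\otimes j)\iota=\iota J$, this gives $W^\#=W'$.

Finally, if $\delta=0$ then $K=0$ and $\Gamma_1=I$, so iii) follows from \eqref{ends}.
\end{proof}

A two-variable form of the similarity in Remark \ref{kato} is obtained in passing.

\begin{coro}
Let $(A_0,B_0)$ and $(A_1,B_1)$ be pairs of commuting projections such that $\|A_1-A_0\|^2+\|B_1-B_0\|^2<1$. Then the pairs are simultaneously similar.
\end{coro}

\begin{proof}
Add the four links given by Proposition \ref{links} for the pairs $(A_i,B_i)$, $(A_i,I-B_i)$, $(I-A_i,B_i)$ and $(I-A_i,I-B_i)$.
\end{proof}

\subsection{The case of $J$-normal projections}

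Everything is in place for the main result.

\begin{teo}\label{main}
There is a real analytic map
\[
s:\{(X_0,X)\in L(\h)^2:\|X-X_0\|<1/\sqrt2\}\to L(\h)
\]
such that, for all $Q_0,Q\in\q$ with $\|Q-Q_0\|<1/\sqrt2$,
\[
s(Q_0,Q)\in\uj,\qquad s(Q_0,Q)\,Q_0\,s(Q_0,Q)^\#=Q,\qquad s(Q_0,Q_0)=I .
\]
In particular, the ball $\{Q\in\q:\|Q-Q_0\|<1/\sqrt2\}$ is contained in $\uj\cdot Q_0$, and $p_{Q_0}$ has a real analytic cross section on it. If $J\ne\pm I$, there are two elements of $\q$ at distance $1/\sqrt2$ which lie in different orbits.
\end{teo}

\begin{proof}
The involution $\#$ is isometric and real linear. So, if $\|X-X_0\|<1/\sqrt2$, the three points
\begin{gather*}
(X_0,X_0^\#,X,X^\#),\qquad (I-X_0,I-X_0^\#,I-X,I-X^\#),\\
(X_0,I-X_0^\#,X,I-X^\#)
\end{gather*}
belong to $\Omega$. Let $(W_E,W_E')$, $(W_F,W_F')$ and $(W_P,W_P')$ be the values of $(W,W')$ at these points. Then
\[
s(X_0,X)=W_E+W_F+W_P+(W_P')^\#
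\]
is real analytic. If $X_0=Q_0$ and $X=Q$ belong to $\q$, the hypotheses of Lemma \ref{glue} hold by Proposition \ref{links}. Moreover, $s(Q_0,Q_0)=E_0+F_0+P_0+P_0^\#=I$.

If $J\ne\pm I$, then $\CC^{1,1}$ is an orthogonal summand of $\h$. The projections $D_+\oplus0$ and $Z\oplus0$ are at distance $1/\sqrt2$, and only the first is $J$-selfadjoint.
\end{proof}

\begin{rem}
Separability of $\h$ was not used in this section. Moreover, let $\mathcal A$ be the closed unital algebra generated by $Q_0,Q_0^\#,Q,Q^\#$. The operators $\Pi_t$ and $\Gamma_t^{\pm1}$ are norm limits of finite sums of tensors with first factor in $\mathcal A$, so $s(Q_0,Q)\in\mathcal A$. Hence the section is also available in any unital $C^*$-algebra with a distinguished symmetry $J$.
\end{rem}

\begin{rem}\label{nonunif}
The hypothesis of Theorem \ref{main} gives no bound on $\|E-E_0\|$. Let $a,a_0,b$ be projections on $\CC^2$, and let $J$ interchange the summands of $\CC^4\oplus\CC^4$. Then $Q=(a\otimes I)\oplus(I\otimes b^*)$ and $Q_0=(a_0\otimes I)\oplus(I\otimes b^*)$ are $J$-normal, and
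\[
\|Q-Q_0\|=\|a-a_0\|,\qquad \|E-E_0\|=\|a-a_0\|\,\|b\|,
\]
where $\|b\|$ can be arbitrarily large.
\end{rem}

\section{Projections at distance less than one}

At distances between $1/\sqrt2$ and $1$ the indices may change, but only in a restricted way. The restrictions are found in this section.

\begin{lem}\label{semidef}
Let $\cL_+,\cL_-,\cC$ be bundles over $X$ such that $\h=\cL_+\dotplus\cL_-\dotplus\cC$ at every point. Assume that the fibres of $\cL_+$ are $J$-nonnegative and those of $\cL_-$ are $J$-nonpositive. Then $J_\pm$ is bounded below on $\cL_\pm$, and
\[
\cC\cong(\h_+\ominus J_+\cL_+)\oplus(\h_-\ominus J_-\cL_-).
\]
\end{lem}

\begin{proof}
For $x\in\cL_+$ and $y\in\cL_-$ one has $\|J_-x\|\le\|J_+x\|$ and $\|J_+y\|\le\|J_-y\|$. This gives the first assertion, as well as
\[
\|J_-x+J_+y\|\le\|J_+x+J_-y\|,\qquad \|x\|^2+\|y\|^2\le2\|J_+x+J_-y\|^2 .
\]
Therefore the morphism
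\[
\Phi_t:\cL_+\oplus\cL_-\to\h,\qquad \Phi_t(x,y)=(J_+x+J_-y)+t(J_-x+J_+y),
\]
is bounded below for $0\le t<1$. The map $\Phi_1(x,y)=x+y$ is bounded below on each fibre by hypothesis. By (B1), the subspaces $R(\Phi_t)^\perp$ form a bundle over $X\times[0,1]$. At $t=0$ it is the right-hand side of the formula. At $t=1$ it is isomorphic to $\cC$ through the orthogonal projection. Now apply (B2).
\end{proof}

\begin{lem}\label{isos}
Let $Q_0\in\q$ and $\mathcal B=\{Q\in\q:\|Q-Q_0\|<1\}$. Then
\begin{enumerate}
\item[i)] $\cE_\pm\oplus\cF_\pm\oplus\cP\cong\h_\pm$ over $\q$;
\item[ii)] $\cE_+\oplus\cE_-\oplus\cP\cong R(Q_0)$ and $\cF_+\oplus\cF_-\oplus\cP\cong N(Q_0)$ over $\mathcal B$;
\item[iii)] $\cE_\pm\oplus\cF_\mp(Q_0)\cong\cE_\pm(Q_0)\oplus\cF_\mp$ over $\mathcal B$.
\end{enumerate}
\end{lem}

\begin{proof}
The operators $P^\#J$ give an isomorphism $\cP\cong R(P^\#)$. So the left-hand sides in ii) are isomorphic to the bundles $R(Q)$ and $N(Q)$, and ii) follows from Remark \ref{kato}. Next, put
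\[
\cM_+=\cF_+\dotplus R(P^\#),\quad \cM_-=\cE_-\dotplus R(P),\quad
\cN_+=\cM_+\dotplus\cE_+,\quad \cN_-=\cM_-\dotplus\cF_- .
\]
The bundles $\cM_+,\cN_+$ are $J$-nonnegative and $\cM_-,\cN_-$ are $J$-nonpositive. Lemma \ref{semidef} for the triple $(\cN_+,\cN_-,0)$ shows that $J_\pm$ is an isomorphism from $\cN_\pm$ onto $\h_\pm$, which proves i). The same lemma, for $(\cM_+,\cN_-,\cE_+)$ and for $(\cN_+,\cM_-,\cF_-)$, then gives
\[
\cE_+\cong\h_+\ominus J_+\cM_+,\qquad \cF_-\cong\h_-\ominus J_-\cM_- .
\]
Over $\mathcal B$ one has
\[
\h=N(Q)\dotplus R(Q_0)=\cM_+(Q)\dotplus\cM_-(Q_0)\dotplus\big(\cE_+(Q_0)\dotplus\cF_-(Q)\big).
\]
A last application of Lemma \ref{semidef} yields $\cE_+(Q_0)\oplus\cF_-\cong\cE_+\oplus\cF_-(Q_0)$. The other half of iii) is obtained by replacing $J$ with $-J$.
\end{proof}

The next inequalities come from a counting argument of Birman--Schwinger type.

\begin{lem}\label{ineq}
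If $Q,Q'\in\q$ and $\|Q-Q'\|<1$, then $e_\pm\le e'_\pm+k'$ and $f_\pm\le f'_\pm+k'$.
\end{lem}

\begin{proof}
By Remark \ref{sym} it is enough to show that $e_+\le m:=e'_++k'$, and one may assume that $m$ is finite. Put
\[
Y=\tfrac12(Q+Q^\#)=E+\tfrac12(P+P^\#),
\]
and define $Y'$ likewise. These operators are $J$-selfadjoint, have closed range and spectrum in $\{0,\frac12,1\}$, and $\|Y-Y'\|<1$. For $0\le t<1$ let
\[
H_t=J\big(Y'+tY'(I-tY)^{-1}Y'\big)=J\big(I-t(Y-Y')\big)(I-tY)^{-1}Y' .
\]
By the first expression $H_t$ is selfadjoint. By the second, it has closed range and nullspace $N(Y')$. So its restrictions to $N(Y')^\perp$ form a continuous curve of invertible selfadjoint operators, and the dimension of the positive spectral subspace of $H_t$ does not depend on $t$. This dimension is $m$, because
\[
\langle H_0x,x\rangle=[E'x,E'x]+\tfrac12[(P'+P'^{\#})x,(P'+P'^{\#})x].
\]

As $t\to1$, $(1-t)(I-tY)^{-1}\to E$ in norm. Hence $(1-t)H_t$ tends to $JY'EY'$, whose quadratic form is $[EY'x,EY'x]$. Now $R(Y')\supseteq R(Q')$, $Q$ maps $R(Q')$ onto $R(Q)$, and $E=EQ$. Thus $EY'$ maps $\h$ onto $R(E)$. If $e_+>m$, the limit form would be positive definite on a subspace of dimension $m+1$. The same would hold for $H_t$ with $t$ close to $1$, a contradiction.
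\end{proof}

\section{The radius of an orbit}

For an orbit $\cO$, let $\rho(\cO)$ be the supremum of all $r>0$ such that, for every $Q_0\in\cO$, the map $p_{Q_0}$ has a continuous cross section on $\{Q\in\cO:\|Q-Q_0\|<r\}$. By Theorem \ref{main}, $\rho(\cO)\ge1/\sqrt2$. To find its exact value, the problem is first translated into one about bundles.

\begin{lem}\label{criterion}
Let $Q_0\in\cO$ and $X\subseteq\cO$. Then $p_{Q_0}$ has a continuous cross section on $X$ if and only if the five bundles are trivial over $X$.
\end{lem}

\begin{proof}
Let $U=U(Q)$ be a section. It conjugates $E_0,F_0,P_0$ into $E,F,P$, so it trivializes $\cP$. The subspaces $U\cE_\pm(Q_0)$ form a fundamental decomposition of $R(E)$. They are therefore graphs over $\cE_\pm(Q)$, that is, the orthogonal projection onto $\cE_\pm(Q)$ maps $U\cE_\pm(Q_0)$ bijectively onto $\cE_\pm(Q)$. This trivializes $\cE_\pm$, and the same argument works for $\cF_\pm$.

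Conversely, let $\phi(Q):\cE_\pm(Q_0)\to\cE_\pm(Q)$ be a trivialization. The identity $[\phi x,\phi y]=[Mx,y]$ defines a positive invertible operator $M=M(Q)$ on the Hilbert space $(\cE_\pm(Q_0),\pm[\ ,\ ])$, which is continuous in $Q$. Then $\phi M^{-1/2}$ is a $J$-isometric trivialization. Adding the two signs and composing with $E_0$, one obtains a continuous link $(W_E,W_E^\#)$ from $E_0$ to $E$. A link $(W_F,W_F^\#)$ is found in the same way. A trivialization $\psi$ of $\cP$ gives the link $(\psi P_0,\psi^{-1}P)$. Lemma \ref{glue} provides the section.
\end{proof}

All the obstructions can already be seen on selfadjoint projections.

\begin{lem}\label{spheres}
In each of the following cases, one of the five bundles is nontrivial over a subset $X$ of $\Osa$:
\begin{enumerate}
\item[i)] $0<e_+<\infty$ and $f_+>0$;
\item[ii)] $0<\min\{x,y,k\}<\infty$, where $x$ is one of $e_+,f_+$ and $y$ is one of $e_-,f_-$;
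\item[iii)] $f_+=e_-=f_-=0$, $0<e_+<\infty$, $k>0$, and either $k=\infty$ or $e_+\ge2$.
\end{enumerate}
If ii) holds for the choice $(e_+,f_-)$ or $(f_+,e_-)$, then $X$ can be taken of diameter at most $1/\sqrt2$.
\end{lem}

\begin{proof}
Let $q$ run over the two-sphere of rank one selfadjoint projections of $\CC^2$. The line bundles $R(q)$ and $N(q)$ have nonzero first Chern class. So they remain nontrivial after adding a constant bundle of finite rank.

i) Take $Q_q=q\oplus\bar Q$, where $\CC^2\subseteq\h_+$ and $\bar Q$ is a fixed selfadjoint projection with the remaining indices (Remark \ref{models}). Over this family, $\cE_+$ is the sum of $R(q)$ and a constant bundle of finite rank.

ii) Let $D$ be the diagonal projection of $\CC^{1,1}$ whose nonzero indices are the two chosen ones. On $\CC^2\otimes\CC^{1,1}$ consider
\[
q\otimes Z+(I-q)\otimes D .
\]
This projection is selfadjoint and $J$-normal, with $E=(I-q)\otimes D$, $F=(I-q)\otimes(I-D)$ and $P=q\otimes Z$. Adding a fixed summand gives a family $Q_q\in\Osa$. Each of the three bundles of ranks $x,y,k$ is the sum of a constant bundle and a copy of $N(q)$ or $R(q)$. One of the three has finite rank, so it is nontrivial. For the two special choices $D=D_\pm$, and
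\[
\|Q_q-Q_{q'}\|=\|q-q'\|\,\|Z-D_\pm\|\le1/\sqrt2 .
\]

iii) Put $m=e_+$. For an isometry $V:\h_-\to\h_+$ whose range has codimension $m$, define on $\h_+\oplus\h_-$
\[
Q_V=\begin{pmatrix}I-\frac12VV^*&\frac12V\\[2pt]\frac12V^*&\frac12I\end{pmatrix}.
\]
It is the sum of the identity of $\h_+\ominus R(V)$ and $k$ copies of $Z$. So $Q_V\in\Osa$ and $\cE_+(Q_V)=\h_+\ominus R(V)$.

If $k=\infty$, embed $\CC^2\oplus\CC^{m-1}$ in $\h_+$. By (B3) and the polar decomposition, there is a continuous family of isometries $V_q$ with $\h_+\ominus R(V_q)=R(q)\oplus\CC^{m-1}$. This bundle is nontrivial.

If $k<\infty$ and $m\ge2$, fix $V$ on all but one of the vectors of an orthonormal basis of $\h_-$. Let the image $\zeta$ of the last vector run over the unit sphere of the remaining space $\CC^{m+1}$. Then $\cE_+(Q_V)=\CC^{m+1}\ominus\CC\zeta$. A trivialization would give a section of the fibration $U(m+1)\to S^{2m+1}$, and $\pi_{2m}(U(m))\to\pi_{2m}(U(m+1))$ would be injective. This is impossible, since these groups are $\mathbb Z/m!\,\mathbb Z$ and $0$ by Bott's theorems \cite{B58,B59}.
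\end{proof}

\begin{teo}\label{radius}
Let $\cO$ be an orbit with indices $e_\pm,f_\pm,k$.
\begin{enumerate}
\item[i)] If $\min\{e_+,f_-,k\}$ or $\min\{e_-,f_+,k\}$ is finite and nonzero, then $\rho(\cO)=1/\sqrt2$.
\item[ii)] There is a global continuous cross section on $\cO$, and so $\rho(\cO)=\infty$, if one of the following holds:
\begin{enumerate}
\item[(a)] $e_+,f_+\in\{0,n_+\}$, $\ e_-,f_-\in\{0,n_-\}$ and $k\in\{0,n_+,n_-\}$;
\item[(b)] $k<\infty$ and $e_++e_-+f_++f_-=1$.
\end{enumerate}
\item[iii)] In all the other cases, $\rho(\cO)=1$.
\end{enumerate}
In cases i) and iii), a continuous section exists on every open ball of $\cO$ of radius $\rho(\cO)$, and there is a closed ball of that radius on which none exists.
\end{teo}

\begin{proof}
Lemma \ref{criterion} is used throughout. By (B3), only bundles of finite nonzero rank can be nontrivial.

i) The set $X$ in the last assertion of Lemma \ref{spheres} lies in the closed ball of radius $1/\sqrt2$ around any of its points. So there is no section on that ball. The open balls are covered by Theorem \ref{main}.

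ii) Assume (a). A bundle of finite nonzero rank is then the only nonzero summand in one of the isomorphisms of Lemma \ref{isos} i), so it is trivial. Assume (b), say with $e_+=1$. The same isomorphisms read $\cP\cong\h_-$ and $\cE_+\oplus\cP\cong\h_+$. Taking top exterior powers, the line bundle $\cE_+$ is trivial.

iii) It will be shown first that there is a section on $X=\{Q\in\cO:\|Q-Q_0\|<1\}$, for any $Q_0\in\cO$. If $k=0$, the elements of $\cO$ are $J$-selfadjoint and Remark \ref{kato} applies. Let $k>0$, and recall that each of the two minima in i) is now $0$ or $\infty$. If $0<e_+<\infty$, this forces $f_-=0$, and $\cE_+$ is trivial over $X$ by Lemma \ref{isos} iii). The same reasoning applies to $\cE_-$, $\cF_+$ and $\cF_-$. If $k$ is finite, then one of $e_+,f_-$ vanishes and one of $e_-,f_+$ vanishes. In each of these four cases, $\cP$ is the only nonzero summand in one of the four isomorphisms of Lemma \ref{isos} i) and ii). So $\cP$ is trivial over $X$ too.

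It remains to see that there is no section on $\Osa$, because this set lies in the closed unit ball around any of its points. Recall that (a) and (b) fail. If $k\notin\{0,n_+,n_-\}$, then $k$ is finite and $e_\pm+f_\pm>0$ by \eqref{dim}, so Lemma \ref{spheres} ii) applies. Otherwise, by Remark \ref{sym}, one may assume that $0<e_+<n_+$; in particular $e_+$ is finite. If $f_+>0$, Lemma \ref{spheres} i) applies. If $f_+=0$, then $k>0$. In this case Lemma \ref{spheres} ii) applies when $e_-+f_->0$, and Lemma \ref{spheres} iii) applies when $e_-=f_-=0$, since (b) fails.
\end{proof}

\begin{rem}
The three values already occur when $n_+=n_-=2$. The orbit with $e_+=f_-=k=1$ has radius $1/\sqrt2$, the orbit with $e_+=e_-=k=1$ has radius $1$, and the orbit with $k=2$ has a global section. Note that the sections in cases ii) and iii) are only asserted to be continuous.
\end{rem}

\section{Distance between the connected components of $\q$}

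Let $\cO$ and $\cO'$ be orbits, with indices $e_\pm,f_\pm,k$ and $e'_\pm,f'_\pm,k'$. They will be called \emph{adjacent} if
\begin{enumerate}
\item[(A1)] $e_++e_-+k=e'_++e'_-+k'$ and $f_++f_-+k=f'_++f'_-+k'$;
\item[(A2)] $e_++f'_-=e'_++f_-$ and $e_-+f'_+=e'_-+f_+$;
\item[(A3)] $x\le x'+k'$ and $x'\le x+k$, whenever $x$ is one of $e_+,e_-,f_+,f_-$ and $x'$ is the corresponding index of $\cO'$.
\end{enumerate}
The next lemma says that one passes from an orbit to an adjacent one by exchanging blocks $D_\pm$ with blocks $Z$. Write $w_\pm=(e_\pm,f_\mp)$ and $w'_\pm=(e'_\pm,f'_\mp)$.

\begin{lem}\label{arith}
If $\cO$ and $\cO'$ are adjacent, there are $a_\pm,a'_\pm,\bar k\in\{0,1,\dots,\infty\}$ and pairs $\bar w_\pm$ of such numbers satisfying
\begin{gather}
w_\pm=\bar w_\pm+(a_\pm,a_\pm),\qquad w'_\pm=\bar w_\pm+(a'_\pm,a'_\pm),\label{w}\\
k=\bar k+a'_++a'_-,\qquad k'=\bar k+a_++a_- .\label{k}
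\end{gather}
\end{lem}

\begin{proof}
Assume that $k\le k'$. First, \eqref{w} is solved with $a_\pm\le k'$, $a'_\pm\le k$ and $\min\{a_\pm,a'_\pm\}=0$. Fix a sign and omit it. If $w=(\infty,\infty)$, take $\bar w=w'$, $a=k'$ and $a'=0$, which works by (A3). If $w\ne w'=(\infty,\infty)$, take $\bar w=w$, $a=0$ and $a'=k$. In the remaining case, (A2) shows that $w$ and $w'$ have their infinite entries in the same positions, and that their finite entries differ by a common integer $d=x-x'$. By (A3), $-k\le d\le k'$. Let $a$ and $a'$ be the positive and negative parts of $d$, and let $\bar w$ be the smaller of $w,w'$.

To obtain \eqref{k}, note that (A1) and \eqref{dim} give
\begin{equation}\label{four}
x+y+k=x'+y'+k'
\end{equation}
for every entry $x$ of $w_+$ and every entry $y$ of $w_-$.

If $k=k'=\infty$, take $\bar k=\infty$. If $k<k'=\infty$, then \eqref{four} implies that one of $w_+,w_-$, say $w_+$, is $(\infty,\infty)$. So $a_+=\infty$ and $a'_+=0$, and one can take $\bar k=k-a'_-$.

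Finally, let $k'<\infty$ and $d_\pm=a_\pm-a'_\pm\in[-k,k']$. If both $w_+$ and $w_-$ have a finite entry, then $d_++d_-=k'-k$ by \eqref{four}. Otherwise, say $w_+=(\infty,\infty)$. Then $\bar w_+=w'_+=(\infty,\infty)$, so $a_+$ and $a'_+$ can be redefined as the positive and negative parts of $k'-k-d_-\in[-k,k']$. In both cases,
\[
\bar k:=k'-a_+-a_-=k-a'_+-a'_- .
\]
This number equals $k$ if $a_+$ and $a_-$ are both positive, and it equals $k'-\max\{a_+,a_-\}$ otherwise. Hence it is nonnegative.
\end{proof}

\begin{teo}\label{distance}
Let $\cO$ and $\cO'$ be different connected components of $\q$. Then
\[
\inf\{\|Q-Q'\|:Q\in\cO,\ Q'\in\cO'\}=
\begin{cases}
1/\sqrt2&\text{if $\cO$ and $\cO'$ are adjacent,}\\
1&\text{otherwise.}
\end{cases}
\]
The infimum is attained at a pair of selfadjoint projections.
\end{teo}

\begin{proof}
Suppose that $\|Q-Q'\|<1$ for some $Q\in\cO$ and $Q'\in\cO'$. Comparing dimensions in Lemma \ref{isos} ii) and iii) gives (A1) and (A2), and Lemma \ref{ineq} gives (A3). Hence orbits which are not adjacent are at distance at least $1$. Any selfadjoint elements of the two orbits attain this value.

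Suppose now that the orbits are adjacent. Their distance is at least $1/\sqrt2$ by Theorem \ref{main}. With the numbers of Lemma \ref{arith}, define $(Q,Q')$ as the orthogonal sum of
\begin{itemize}
\item a pair $(\bar Q,\bar Q)$, where $\bar Q$ is selfadjoint with indices given by $\bar w_\pm$ and $\bar k$;
\item $a_\pm$ copies of $(D_\pm,Z)$ and $a'_\pm$ copies of $(Z,D_\pm)$, for both signs.
\end{itemize}
By \eqref{w} and \eqref{k}, $Q$ and $Q'$ have the indices of $\cO$ and $\cO'$. According to Remark \ref{models}, the underlying space can be identified with $\h$, and $\|Q-Q'\|\le1/\sqrt2$.
\end{proof}

For matrices the criterion takes a simpler form.

\begin{coro}
Let $\dim\h<\infty$. Two different components of $\q$ are at distance $1/\sqrt2$ if their elements have the same rank and the intervals $[e_+,e_++k]$ and $[e'_+,e'_++k']$ intersect. Otherwise they are at distance $1$.
\end{coro}

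\begin{proof}
Condition (A1) says that the ranks have a common value $r$. In that case $e_\pm-f_\mp=r-n_\mp$ by \eqref{dim}. So (A2) holds, and (A3) has to be checked only for $e_+$ and $e_-$. Since $e_-=r-e_+-k$, it reduces to $e_+\le e'_++k'$ and $e'_+\le e_++k$.
\end{proof}

\end{document}
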